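\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathcal{C}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\B{\mathcal{B}}
\def\HH{\mathcal{H}}
\def\M{\mathcal{M}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\n{\mathfrak{n}}
\def\m{\mathfrak{m}}
\def\a{\alpha}
\def\b{\beta}
\def\ga{\gamma}
\def\la{\lambda}
\def\D{\Delta}
\def\ii{\mathbf{i}}
\def\ui{\underline{\mathbf{i}}}
\def\uj{\underline{\mathbf{j}}}
\def\un{\underline{\nu}}
\def\ul{\underline{\lambda}}
\def\um{\underline{\mu}}
\def\re{\mathrm{re}}
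\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}

\title[Face Functors in Symmetrizable Type]{Face Functors in Symmetrizable Type, and When They Are Equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Each face of a root system determines a category of cuspidal modules for the KLR algebra. In finite type, and in symmetric affine type for geometric parameters in characteristic zero, McNamara and Tingley constructed a functor into this category from the modules over a KLR algebra attached to the face. We construct this functor for every face, in every symmetrizable type, over every field and for all parameters. We compute the parameters of the new KLR algebra and the crystal of the cuspidal category. We then prove that the functor is an equivalence exactly when the face is conjugate, under the Weyl group, to a Dynkin subdiagram.
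\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The simple graded modules over a Khovanov--Lauda--Rouquier (KLR) algebra $R$ form the crystal $B(\infty)$ of a symmetrizable Kac--Moody algebra $\g$. A face $F$ of the root system singles out a category $\C_F$ of cuspidal $R$-modules, and the real roots in $F$ generate a root system $\Phi_F$. In finite and affine type, Tingley and Webster \cite{TW} showed that the simple objects of $\C_F$ form copies of $B(\infty)$ for $\Phi_F$.

McNamara and Tingley \cite{MT} explained this by a functor. They defined a projective object $P$ of $\C_F$, proved that $R_F=\End(P)^{\rm op}$ is a KLR algebra for $\Phi_F$, and called $\F=P\otimes_{R_F}-$ the face functor. They assume that, on the support of each simple root of $\Phi_F$, the algebra $R$ is either of finite type, or geometric of symmetric affine type over a field of characteristic zero. They prove that $\F$ is an equivalence for finite faces of finite and affine root systems, and they give an example where it is not.

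We remove these hypotheses and find all faces for which $\F$ is an equivalence. Call a subspace of the span of the roots \emph{parabolic} if it is conjugate under the Weyl group to the span of a set of simple roots.

\begin{theorem}\label{main}
Let $R$ be a KLR algebra of any symmetrizable type, over any field and with any parameters, and let $F$ be any face.
\begin{enumerate}
\item The algebra $R_F$ is the KLR algebra for $\Phi_F$ with the parameters \eqref{eq:Q}. The functor $\F$ is fully faithful and monoidal.
\item Every component of the crystal of simple objects of $\C_F$ is a copy of $B(\infty)$ for $\Phi_F$. The map $X\mapsto\hd\F(X)$ is an isomorphism onto the component of the unit object, with no grading shift.
\item The following are equivalent: $\F$ is an equivalence; this crystal has finitely many components; the span of $F$ is parabolic.
\end{enumerate}
\end{theorem}

The construction of $P$ and $\F$ is that of \cite{MT}. The hypotheses there serve mainly to import from \cite{BKM,McN1} the fact that a real root module has endomorphism ring $k[x]$. We deduce this directly from a twisted derivation that appears in the square of the module. We then find the eigenvalues of the dots on a root module, using the unfurled Dynkin diagram of Webster \cite{Web}. They determine the parameters of $R_F$.

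Part (3) reduces to deciding when the root spaces of $F$ are generated by real root vectors. These root spaces form the positive part of a Borcherds algebra, as observed in \cite[\S3.7]{TW}, and examples with imaginary generators appear there and in \cite{FN}. We show that imaginary generators exist unless the face is parabolic. In indefinite type the obstruction is analytic. A lattice path inequality keeps the Hilbert series of the face bounded up to its radius of convergence, whereas the Weyl--Kac denominator formula would give it a pole there.

Several other works are closely related. Kashiwara and Park \cite{KP} attach a functor to any duality datum, and our face functors are of this form. Murata \cite{Mur1} obtains polynomial endomorphism rings for the standard modules attached to a reduced expression, in every symmetrizable type, and treats all convex orders in affine type. Reflection functors now exist in every symmetrizable type, by Kashiwara, Kim, Oh and Park \cite{KKOP2} and Murata \cite{Mur2}. They may give another approach to the existence statement in part (1), but we do not use them. McNamara \cite{McN2} restricts categorical representations along faces in simply laced type.

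\section{Preliminaries}

\subsection{Root systems and faces}

Let $\g$ be a symmetrizable Kac--Moody algebra with Cartan subalgebra $\h$, positive part $\n$, Weyl group $W$, roots $\Phi$ and multiplicities $m_\ga=\dim\g_\ga$. We identify the finite index set $I$ with the simple roots, and write $i\cdot j=d_ia_{ij}$ for the invariant form. An element $\nu\in\N I$ is \emph{antidominant} if $\nu\cdot i\le0$ for all $i$. Standard facts about roots are taken from \cite{Kac}.

\begin{definition}
A face is a decomposition $\Phi^+=F^+\sqcup F\sqcup F^-$ with the following property. For each $N$ there is a linear functional $c$ on $\R I$ which, on roots of height at most $N$, is positive on $F^+$, zero on $F$ and negative on $F^-$.
\end{definition}

Every face in the sense of \cite{MT} has this property \cite[Lemma 2.6]{MT}. We always take $N$ larger than the heights under discussion. Note that $F=\Phi^+\cap\R F$.

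In the rest of this subsection $F=\Phi^+\cap V$ for an arbitrary subspace $V\subset\R I$. Call a root in $F$ indecomposable if it is not a sum of two or more roots in $F$. Let $\D_F$ be the set of indecomposable real roots, and let $W_F$ be the group generated by their reflections.

\begin{lemma}\label{roots}
Let $\a\in\D_F$.
\begin{enumerate}
\item Distinct indecomposable roots have nonpositive product, and their difference is not a root.
\item The reflection $s_\a$ permutes $F\setminus\{\a\}$. Consequently $n\a$ is a sum of roots in $F$ in only one way.
\item Every real root in $F$ lies in $W_F\D_F$ and is a sum of elements of $\D_F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The difference is not a root, by indecomposability. This bounds the product if one of the roots is real. Two positive imaginary roots always have nonpositive product.

(2) If $\ga\in F\setminus\{\a\}$, then $\ga-\a$ is neither zero nor a negative root, and $\ga\ne2\a$. Root strings are unbroken, so the $\a$-string through $\ga$ stays in $F\setminus\{\a\}$. Applying $s_\a$ shows that no positive multiple of $\a$ is a sum of roots in $F\setminus\{\a\}$.

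(3) Write a real root $\ga\in F$ as a sum of indecomposable roots. One of them, say $\b$, has $\ga\cdot\b>0$, and (1) forces $\b\cdot\b>0$. Either $\ga=\b$, or $s_\b\ga$ is a lower root in $F$. Now use induction.
\end{proof}

Let $\Phi_F$ be the abstract root system with Cartan matrix $(2\,\a\cdot\b/\a\cdot\a)_{\a,\b\in\D_F}$. The set $\D_F$ may be infinite or linearly dependent. We write $\un$ for a formal sum of elements of $\D_F$, and $\nu$ for its value in $\N I$. Each $\nu$ has finitely many such lifts.

The next statement is Borcherds' characterization theorem \cite{Bor} (see \cite[Theorem 4.1]{Jur} and its proof), applied to the split real form of $\h\oplus\bigoplus_{\ga\in\Phi\cap\Lambda}\g_\ga$. Its positivity hypothesis holds by \cite[Theorem 11.7]{Kac}. We write $|x|$ for the weight of $x$.

\begin{theorem}\label{borcherds}
For any subgroup $\Lambda\subset\Z I$, the Lie algebra $\n_\Lambda=\bigoplus_{\ga\in\Phi^+\cap\Lambda}\g_\ga$ has a generating set of root vectors such that $|x|\cdot|y|\le0$ for distinct generators $x,y$, with defining relations
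\[
(\ad x)^{1-2\frac{|x|\cdot|y|}{|x|\cdot|x|}}y=0\ \text{ if $|x|$ is real and $y\neq x$},\qquad [x,y]=0\ \text{ if }|x|\cdot|y|=0.
\]
\end{theorem}

Let $\n_F=\bigoplus_{\ga\in F}\g_\ga$, and let $\n_F^\re$ be the subalgebra generated by the $\g_\a$ with $\a\in\D_F$. By Lemma \ref{roots}(3), the real generators of $\n_F$ have exactly the weights $\D_F$. Killing the other generators gives a retraction onto $\n_F^\re$. Hence $\n_F^\re$ is the positive part of the Kac--Moody algebra of $\Phi_F$.

\subsection{KLR algebras}

Fix a field $k$ and polynomials $Q_{ij}(u,v)=Q_{ji}(v,u)$ with $Q_{ii}=0$. For $i\ne j$ we require that $Q_{ij}(u,0)\neq0$, and that $Q_{ij}$ be homogeneous of degree $-2\,i\cdot j$ when $\deg u=i\cdot i$ and $\deg v=j\cdot j$.

The KLR algebra $R(\nu)$ of \cite{KL1,KL2,Rou} is generated by orthogonal idempotents $e_\ii$ summing to $1$, indexed by the words of weight $\nu$, together with dots $y_r$ and crossings $\psi_r$. The dots commute with each other and with the idempotents, distant crossings commute, $\psi_re_\ii=e_{s_r\ii}\psi_r$, and
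\begin{align*}
\psi_r^2e_\ii&=Q_{i_ri_{r+1}}(y_r,y_{r+1})e_\ii,\\
(\psi_ry_l-y_{s_r(l)}\psi_r)e_\ii&=\delta_{i_ri_{r+1}}(\delta_{l,r+1}-\delta_{l,r})e_\ii,\\
(\psi_{r+1}\psi_r\psi_{r+1}-\psi_r\psi_{r+1}\psi_r)e_\ii&=\delta_{i_ri_{r+2}}\frac{Q_{i_ri_{r+1}}(y_r,y_{r+1})-Q_{i_ri_{r+1}}(y_{r+2},y_{r+1})}{y_r-y_{r+2}}e_\ii .
\end{align*}
The degrees of $y_re_\ii$ and $\psi_re_\ii$ are $i_r\cdot i_r$ and $-i_r\cdot i_{r+1}$. Modules are graded and finitely generated unless stated otherwise. We write $q$ for the grading shift, and $\Hom$ includes maps of all degrees.

We use the following facts from \cite{KL1,KL2,Rou}. The algebra $R(\nu)$ is finite over its center, which is generated by the coefficients of the polynomials
\[
\chi_i(t)=\sum_\ii\prod_{r:\,i_r=i}(t-y_r)e_\ii .
\]
Its simple modules are finite dimensional, absolutely irreducible and self-dual up to a shift. Up to shift there are $\dim U(\n)_\nu$ of them, and their characters satisfy the Serre relations.

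Write $\circ$ for the induction product and $\Res_{\la,\mu}M=e_{\la\mu}M$ for restriction, its right adjoint. The module $M_1\circ\cdots\circ M_n$ is the direct sum of the spaces $\psi_w(M_1\otimes\cdots\otimes M_n)$ over all shuffles $w$. Its restriction $\Res_{\mu_1,\dots,\mu_l}$ has the Mackey filtration \cite[Proposition 2.18]{KL1}. The layers are indexed by matrices $(\eta_{ab})$ over $\N I$ whose row sums are the weights of the $M_a$ and whose column sums are the $\mu_b$. Each layer is obtained by restricting along the rows and inducing along the columns.

We also need the intertwiners of \cite[\S1.3]{KKK}. Put $\varphi_re_\ii=(\psi_r(y_r-y_{r+1})+1)e_\ii$ if $i_r=i_{r+1}$, and $\varphi_re_\ii=\psi_re_\ii$ otherwise. They satisfy the braid relations and $\varphi_ry_l=y_{s_r(l)}\varphi_r$, and $\varphi_r^2e_\ii=e_\ii$ if $i_r=i_{r+1}$. With $w$ the longest shuffle, $v\otimes v'\mapsto\varphi_w(v'\otimes v)$ defines a homomorphism $\mathbf R:M\circ M'\to M'\circ M$. If $M$ has $n$ strands, then
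\begin{equation}\label{eq:R2}
\mathbf R^2(v\otimes v')=\sum_\ii\prod_{r\le n<l,\ i_r\ne i_l}Q_{i_ri_l}(y_r,y_l)\,e_\ii(v\otimes v').
\end{equation}

\subsection{Cuspidal modules}

Fix a face $F$. An $R(\nu)$-module $M$ is \emph{cuspidal} if $c(\nu)=0$, and $c(\la)\le0$ whenever $\Res_{\la,\mu}M\ne0$. This does not depend on the choice of $c$ \cite[Lemma 2.17]{MT}. Cuspidal modules of weight $\nu$ are the modules over a quotient $S(\nu)$ of $R(\nu)$. Let $\C_F$ be the category of cuspidal modules of all weights. The cuspidal decomposition of simple modules gives the following count.

\begin{theorem}[{\cite[Theorem 2.4 and Corollary 2.12]{TW}}]\label{count}
Up to shift, $S(\nu)$ has $\dim U(\n_F)_\nu$ simple modules.
\end{theorem}

In particular $S(\nu)=0$ unless $\nu\in\N F$. For $\a\in\D_F$, Lemma \ref{roots}(2) shows that $S(n\a)$ has one self-dual simple module. For $n=1$ call it $L(\a)$. The \emph{root module} $\D(\a)$ is its projective cover over $S(\a)$.

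\subsection{Crystal structures}\label{ss:crystal}

For a simple module $X$ over a KLR algebra, let $\epsilon_i(X)$ be the largest $a$ such that some word of $X$ ends in $i^a$. The exact divided power functor $E_i^{(a)}$, which removes a final $i^a$, takes $X$ to a simple module when $a=\epsilon_i(X)$. Moreover $X\circ L(i)$ has simple head \cite[\S3.2]{KL1}. With $q_i=q^{i\cdot i/2}$, the operators
\[
f_iX=q_i^{\epsilon_i(X)}\hd(X\circ L(i))
\]
make the self-dual simple modules into the crystal $B(\infty)$. See \cite{LV}, and \cite[Remark 2.24]{MT} for the shift.

\section{The face cuspidal category}

\subsection{Properties}

\begin{lemma}\label{mackey}
Let $M,M_1,\dots,M_n$ be cuspidal, and suppose $c(\mu_b)=0$ for $1\le b\le l$.
\begin{enumerate}
\item The module $\Res_{\mu_1,\dots,\mu_l}M$ is cuspidal in each factor.
\item The product $M_1\circ\cdots\circ M_n$ is cuspidal. It is projective in $\C_F$ if each $M_a$ is.
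\item Every nonzero Mackey layer of $\Res_{\mu_1,\dots,\mu_l}(M_1\circ\cdots\circ M_n)$ has all $\eta_{ab}\in\N F$. In particular, a row or column with sum in $\D_F$ has only one nonzero entry.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is immediate from the definition. A prefix of a shuffle is a shuffle of prefixes, so the product is cuspidal. By (1), induction of cuspidal modules has an exact right adjoint, so it preserves projectives. For (3), the numbers $c(\eta_{a1}+\dots+\eta_{ab})$ are nonpositive and their sum over $a$ is zero. Hence $c(\eta_{ab})=0$, and $\eta_{ab}\in\N F$ by (1) and Theorem \ref{count}.
\end{proof}

Taking $n=1$, we see that $c$ is strictly negative on every nonempty proper prefix of a word of $\D(\a)$.

\subsection{Root modules}

Fix $\a\in\D_F$, and write $L=L(\a)$ and $\D=\D(\a)$. The next lemma is known (compare \cite{TW} and the extremal word argument of \cite{Kle}).

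\begin{lemma}\label{square}
The module $L\circ L$ is simple.
\end{lemma}

\begin{proof}
Forget the gradings. The algebra $S(2\a)$ has one simple module, and $\Res_{\a,\a}(L\circ L)$ has length two. So if $L\circ L$ is not simple, its class in the Grothendieck group is divisible by $2$. But $[X\circ X]$ is not divisible by $2$ for any simple $X$, by induction on height. Indeed, if $a=\epsilon_i(X)>0$, then $E_i^{(2a)}$ takes $[X\circ X]$ to $[X'\circ X']$, where $X'=E_i^{(a)}X$ is simple.
\end{proof}

By Lemma \ref{mackey} there is an exact sequence
\[
0\to\D\otimes\D\to\Res_{\a,\a}(\D\circ\D)\to q^{-\a\cdot\a}\D\otimes\D\to0,
\]
and it splits by projectivity. A splitting gives $\tau\in\End(\D\circ\D)$ of degree $-\a\cdot\a$ with
\begin{equation}\label{eq:tau}
\tau(v\otimes v')\equiv\psi_w(v'\otimes v)\pmod{\D\otimes\D},
\end{equation}
where $w$ is the longest shuffle. For $a\in\End(\D)$ write $a_1=a\circ1$ and $a_2=1\circ a$.

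\begin{theorem}\label{dot}
We have $\End(\D)=k[x]$, a polynomial ring on an element of degree $\a\cdot\a$ satisfying
\[
\tau x_2=x_1\tau+1,\qquad \tau x_1=x_2\tau-1 .
\]
Moreover $\tau^2=0$, the module $\D$ is free of finite rank over $k[x]$, and $\D/x\D=L$.
\end{theorem}

\begin{proof}
Let $A=\End(\D)$, and let $\varepsilon:A\to\End(L)=k$ have kernel $\m$. The grading of $A$ is bounded below, and homogeneous elements outside $\m$ are units. By adjunction,
\[
\End(\D\circ\D)=(A\otimes A)\oplus\tau(A\otimes A).
\]
Let $s$ be the flip of $A\otimes A$. By \eqref{eq:tau}, the element $\partial(a)=\tau a-s(a)\tau$ lies in $A\otimes A$ for all $a\in A\otimes A$. Clearly $\partial(ab)=\partial(a)b+s(a)\partial(b)$.

We claim that $(\varepsilon\otimes\varepsilon)\partial\ne0$. Let $\pi:\D\circ\D\to L\circ L$ be the projection. The space $\Hom(\D\circ\D,L\circ L)$ has basis $\pi,\pi\tau$. It is a simple right $\End(\D\circ\D)$-module, because $\D\circ\D$ is projective and $L\circ L$ is simple. We have $\pi\tau^2=0$ for degree reasons. If the claim failed, $k\pi\tau$ would therefore be a proper submodule.

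By the Leibniz rule there is a homogeneous $x\in\m$ such that $\varepsilon\otimes\varepsilon$ does not kill both $\partial(x_1)$ and $\partial(x_2)$. Necessarily $\deg x=\a\cdot\a$. The two cases are symmetric, so suppose it does not kill $\partial(x_1)$. For $b\in\m$, applying $\partial$ to $x_1b_2=b_2x_1$ gives
\begin{equation}\label{eq:leibniz}
\partial(x_1)b_2+x_2\partial(b_2)=\partial(b_2)x_1+b_1\partial(x_1).
\end{equation}
Now apply $1\otimes\varepsilon$. The left side vanishes, so $bz\in Ax$, where $z=(1\otimes\varepsilon)\partial(x_1)$ is a unit. Thus $\m=\m z\subset Ax$ and $A=k+Ax$. As $x$ has positive degree, its powers span $A$.

It follows that $\partial(x_1)$ and $\partial(x_2)$ are scalars. If $x^{n-1}\ne0$, then
\[
\partial(x_1^n)=\partial(x_1)\sum_{a+b=n-1}x_1^ax_2^b\ne0,
\]
so $x^n\ne0$. Hence $A=k[x]$. Taking $b=x$ in \eqref{eq:leibniz} gives $\partial(x_1)=-\partial(x_2)$, and we rescale $x$ so that $\partial(x_2)=1$. There are no nonzero endomorphisms of degree $-2\,\a\cdot\a$, so $\tau^2=0$. Finally, $\D$ is a projective generator for $S(\a)$. So $S(\a)$ is a matrix algebra over $k[x]$ with column module $\D$.
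\end{proof}

\subsection{Generators of $\End(P)$}

For a word $\ui=(\a_1,\dots,\a_n)$ in $\D_F$, put $\D(\ui)=\D(\a_1)\circ\cdots\circ\D(\a_n)$. Let $P_{\un}$ be the sum of the $\D(\ui)$ over the words of formal weight $\un$, and let $P=\bigoplus P_{\un}$. Each $P_{\un}$ is projective in $\C_F$ by Lemma \ref{mackey}. As usual, $\End(P)$ is understood weight by weight.

Let $\a\ne\b$ in $\D_F$. The Mackey filtration of $\Res_{\a,\b}(\D(\b)\circ\D(\a))$ has one nonzero layer. So, with $w$ the longest shuffle, there is a homomorphism of degree $-\a\cdot\b$
\[
\tau:\D(\a)\circ\D(\b)\to\D(\b)\circ\D(\a),\qquad v\otimes v'\mapsto\psi_w(v'\otimes v).
\]
This formula shows that $\tau x_1=x_2\tau$ and $\tau x_2=x_1\tau$.

We now have elements $e_{\ui}$, $x_r$ and $\tau_r$ of $\End(P)$: the projection to $\D(\ui)$, the map $x$ on the $r$th factor, and the map $\tau$ on factors $r$ and $r+1$. For each permutation $w$, define $\tau_w$ using a reduced expression. As in \cite[Theorem 3.14]{MT}, we obtain a basis.

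\begin{proposition}\label{basis}
The space $\Hom(\D(\ui),\D(\uj))$ is a free right $k[x_1,\dots,x_n]$-module on the $\tau_we_{\ui}$ with $w\ui=\uj$.
\end{proposition}

\begin{proof}
By adjunction this space is $\Hom(\D(\a_1)\otimes\cdots\otimes\D(\a_n),\Res_{\ui}\D(\uj))$. By Lemma \ref{mackey}, the restriction has one layer for each such $w$, and each layer is a shift of $\D(\a_1)\otimes\cdots\otimes\D(\a_n)$. Projectivity and Theorem \ref{dot} give a filtration of the Hom space by free modules of rank one. The map $\tau_w$ sends $v_1\otimes\cdots\otimes v_n$ to
\[
\psi_{\hat w}(v_{w^{-1}(1)}\otimes\cdots\otimes v_{w^{-1}(n)})+\text{terms with shorter shuffles},
\]
where $\hat w$ is the corresponding permutation of blocks. So $\tau_w$ generates the layer indexed by $w$.
\end{proof}

\subsection{The eigenvalues of the dots}

Let $K$ be an algebraic closure of $k(u,v)$. Following the idea of unfurling \cite{Web}, put $\tilde I=I\times K$. For $p=(i,\xi)$ and $p'=(j,\eta)$ define
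\[
\tilde a_{pp'}=2\delta_{\xi\eta}\ \text{ if } i=j,\qquad \tilde a_{pp'}=-\ord_{t=\xi}Q_{ij}(t,\eta)\ \text{ if } i\ne j.
\]
This is a generalized Cartan matrix. Let $\tilde\n$ be the complex Lie algebra generated by $\tilde I$ subject to its Serre relations. The weights of $\tilde\n$ and their negatives will be called roots. They are permuted by the reflections $s_p$. This needs no symmetrizability \cite[\S\S1.2--1.3]{Kum}, and only finitely many vertices are involved at a time.

For fixed $i$ the reflections $s_{(i,\xi)}$ commute, and all but finitely many fix a given element of $\Z\tilde I$. Their product $\tilde s_i$ lifts $s_i$. Explicitly,
\[
\tilde s_i(i,\eta)=-(i,\eta),\qquad \tilde s_i(j,\eta)=(j,\eta)+\sum_{Q_{ij}(\xi,\eta)=0}(i,\xi)\quad(j\ne i),
\]
where the zeros $\xi$ are counted with multiplicity. For each $\a\in\D_F$ fix an expression $\a=s_{i_1}\cdots s_{i_l}(j)$, and put
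\[
\tilde\a(\xi)=\tilde s_{i_1}\cdots\tilde s_{i_l}(j,\xi).
\]
This is a root lying over $\a$, so we may view it as a multiset in $\tilde I$. If $Q_{ij}(\xi,\eta)=0$, then $\xi$ and $\eta$ are both zero or both nonzero. Hence the second coordinates in $\tilde\a(\xi)$ are all zero if $\xi=0$, and all nonzero otherwise.

Let $M$ be a finite dimensional ungraded $K\otimes R(\nu)$-module. For a word $\mathbf p=((i_1,\xi_1),\dots,(i_n,\xi_n))$, let $M_{\mathbf p}\subset e_\ii M$ be the subspace on which every $y_r-\xi_r$ is nilpotent.

\begin{lemma}\label{serre}
The function $\mathbf p\mapsto\dim M_{\mathbf p}$ defines a linear functional on $U(\tilde\n)$.
\end{lemma}

\begin{proof}
We check the Serre relation for distinct $p=(i,\xi)$ and $p'=(j,\eta)$. Put $m=-\tilde a_{pp'}$. Restricting to consecutive strands and passing to composition factors, we may assume that $M$ is simple and that all its words have weight $(m+1)p+p'$. If $i=j$, then $\varphi_1$ exchanges $M_{pp'}$ and $M_{p'p}$, as required.

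Let $i\ne j$. The dot on the $j$-strand is central, so it acts by $\eta$. The relations then involve only the polynomial $Q(t)=Q_{ij}(t,\eta)$. Given $f\in K[t]$, replace $\psi_re_\ii$ by $\psi_rf(y_r)e_\ii$ whenever $(i_r,i_{r+1})=(i,j)$. The new operators satisfy the relations for $fQ$. Only two braid relations need comment. On strands $(i,i,j)$, one uses that $\psi_1$ commutes with $f(y_1)f(y_2)$. On strands $(i,j,i)$, the new left side is
\[
f(y_3)\psi_2\psi_1\psi_2-\psi_1\psi_2\psi_1f(y_1)=f(y_3)\frac{Q(y_1)-Q(y_3)}{y_1-y_3}+\frac{f(y_1)-f(y_3)}{y_1-y_3}Q(y_1),
\]
which is the divided difference of $fQ$.

Choose $f$ with $fQ\equiv(t-\xi)^m$ modulo a high power of $t-\xi$. Subtract $\xi$ from the dots on the $i$-strands and $\eta$ from the remaining dot. Then $M$ becomes a module with nilpotent dots over the rank two KLR algebra with parameter $(t-t')^m$. Its composition factors are gradable, so its character satisfies the Serre relation.
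\end{proof}

\begin{proposition}\label{spectrum}
Let $\a\in\D_F$ and $M=\D(\a)\otimes_{k[x]}K$, where $x\mapsto u$. There is $z_\a\in k^\times$ such that every word $\mathbf p$ with $M_{\mathbf p}\ne0$ has weight $\tilde\a(z_\a u)$.
\end{proposition}

\begin{proof}
The center acts on $\D(\a)$ through $k[x]$, so all these words have the same weight $\theta\in\N\tilde I$. Pull $c$ back to $\Z\tilde I$, and order a basis of root vectors of $\tilde\n$ by decreasing $c$. In a PBW monomial of weight $\theta$ with at least two factors, the first factor has $c\ge0$. The functional of Lemma \ref{serre} kills such a monomial, because $c$ is negative on nonempty proper prefixes of words of $\D(\a)$. The functional is nonzero, so $\theta$ is a root.

Therefore $\tilde s_{i_l}\cdots\tilde s_{i_1}\theta$ is a root lying over $j$. It equals $(j,\xi)$ for some $\xi$, and $\theta=\tilde\a(\xi)$.

Record $\sum n_{i,\eta}(i,\eta)$ by the functions $g_i(t)=\prod_\eta(t-\eta)^{n_{i,\eta}}$. For $\theta$, the function $g_i$ is the value of $\chi_i$. So it is a homogeneous element of $k(u,t)$, where $\deg u=\a\cdot\a$ and $\deg t=i\cdot i$. This property is preserved by $\tilde s_i$, which up to a scalar replaces $g_i$ by $g_i^{-1}$ times the product of the resultants of $g_{i'}$ and $Q_{ii'}(t,-)$ over $i'\ne i$. Since $\a\cdot\a=j\cdot j$, we obtain $\xi=z_\a u$ with $z_\a\in k$.

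If $z_\a=0$, the positive degree part of the center kills $\D(\a)$. Then $\D(\a)$ is finite dimensional, contrary to Theorem \ref{dot}.
\end{proof}

From now on we replace $x$ on $\D(\a)$ by $z_\a x$, and $\tau$ on $\D(\a)\circ\D(\a)$ by $z_\a^{-1}\tau$. Theorem \ref{dot} and Proposition \ref{basis} still hold, and now $z_\a=1$.

\subsection{Relations in $\End(P)$}

Put $Q_{\a\a}=0$, and for distinct $\a,\b\in\D_F$ define
\begin{equation}\label{eq:Q}
Q_{\a\b}(u,v)=\prod_{(i,\xi)\in\tilde\a(u)}\ \prod_{(j,\eta)\in\tilde\b(v)}
\begin{cases}Q_{ij}(\xi,\eta)&\text{if }i\ne j,\\ -(\xi-\eta)^{-2}&\text{if }i=j.\end{cases}
\end{equation}
The next proof uses the standard method of renormalizing R-matrices; compare \cite{KP,KKOP1}.

\begin{lemma}\label{quadratic}
Let $\a\ne\b$. Then $Q_{\a\b}$ is a homogeneous polynomial over $k$ of degree $-2\,\a\cdot\b$ with $Q_{\a\b}(u,0)\neq0$. On $\D(\a)\circ\D(\b)$ we have $\tau^2=Q_{\a\b}(x_1,x_2)$.
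\end{lemma}

\begin{proof}
By Proposition \ref{basis}, $\tau^2=Q'(x_1,x_2)$ for a polynomial $Q'$ of this degree. The leading term of $\varphi_we_\ii$ is $\psi_w\prod(y_r-y_l)e_\ii$, where the product runs over the inversions $r<l$ of $w$ with $i_r=i_l$. Shorter shuffles do not contribute to $\Res_{\a,\b}(\D(\b)\circ\D(\a))$. So Proposition \ref{spectrum} gives $\mathbf R=\tau\rho_{\a\b}(x_1,x_2)$, where $\rho_{\a\b}(u,v)$ is the product of $\eta-\xi$ over the pairs in \eqref{eq:Q} with $i=j$. By \eqref{eq:R2},
\[
Q'(u,v)\,\rho_{\b\a}(v,u)\,\rho_{\a\b}(u,v)=\prod_{i\ne j}Q_{ij}(\xi,\eta),
\]
where the product runs over the remaining pairs. This is an identity in $k[u,v]$. Setting $v=0$ replaces $\D(\b)$ by $L(\b)$, on which the dots are nilpotent. The right side becomes $\prod Q_{ij}(\xi,0)$, which is nonzero because every $\xi$ is nonzero. Hence $Q'(u,0)\ne0$ and $Q'=Q_{\a\b}$.
\end{proof}

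\begin{theorem}\label{isKLR}
The algebra $\End(P)$ is the KLR algebra for $\Phi_F$ with parameters \eqref{eq:Q}.
\end{theorem}

\begin{proof}
Formula \eqref{eq:Q} gives $Q_{\a\b}(u,v)=Q_{\b\a}(v,u)$, so the parameters are admissible by Lemma \ref{quadratic}. Every relation except the braid relation is either evident or proved above. On $\D(\a)\circ\D(\b)\circ\D(\ga)$ put
\[
T=\tau_2\tau_1\tau_2-\tau_1\tau_2\tau_1-\delta_{\a\ga}\frac{Q_{\a\b}(x_1,x_2)-Q_{\a\b}(x_3,x_2)}{x_1-x_3}.
\]
The dot relations give
\begin{align*}
\tau_2\tau_1\tau_2x_1&=x_3\tau_2\tau_1\tau_2-\delta_{\a\b}\tau_1\tau_2-\delta_{\a\ga}\tau_2^2,\\
\tau_1\tau_2\tau_1x_1&=x_3\tau_1\tau_2\tau_1-\delta_{\a\b}\tau_1\tau_2-\delta_{\a\ga}\tau_1^2 .
\end{align*}
So $Tx_1=x_3T$, and in the same way $Tx_3=x_1T$.

Suppose $T\ne0$. Write $T=\sum\tau_wp_w$ with polynomials $p_w$, and take $w$ of maximal length with $p_w\ne0$. Comparing coefficients of $\tau_w$ in these two identities gives $w(1)=3$ and $w(3)=1$. But this permutation does not occur in $T$, since $\tau_2\tau_1\tau_2$ and $\tau_1\tau_2\tau_1$ have the same leading term in the proof of Proposition \ref{basis}. Hence $T=0$.

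The KLR algebra therefore maps to $\End(P)$. By Proposition \ref{basis}, this map takes its standard basis to a basis.
\end{proof}

A KLR algebra of symmetric type is geometric if, after rescaling generators, $Q_{ij}(u,v)=\pm(u-v)^{-i\cdot j}$ for $i\neq j$. The following extends \cite[Theorem 5.10]{MT} to all symmetric types and all fields.

\begin{corollary}
If $R$ is geometric, then so is $\End(P)$.
\end{corollary}

\begin{proof}
All second coordinates in $\tilde\a(u)$ equal $u$, so \eqref{eq:Q} becomes $\pm(u-v)^{-\a\cdot\b}$.
\end{proof}

\section{Face functors}

\subsection{Definition}

Let $R_F=\End(P)^{\rm op}$. A KLR algebra has an anti-automorphism fixing its generators, so Theorem \ref{isKLR} also describes $R_F$.

\begin{definition}
The face functor is $\F=P\otimes_{R_F}-$, from $R_F$-modules to $\C_F$.
\end{definition}

By Theorem \ref{dot}, it takes the one dimensional $R_F$-module $L_F(\a)$ of weight $\a\in\D_F$ to $L(\a)$.

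\begin{remark}
The modules $\D(\a)$ with the maps $x$ and $\tau$ form a duality datum in the sense of \cite{KP}. For affine types this was expected in \cite[Remark 4.2]{MT}.
\end{remark}

\subsection{Categorical properties}

\begin{proposition}\label{ff}
The functor $\F$ is fully faithful and monoidal. It is an equivalence in weight $\nu\in\N I$ if and only if $U(\n_F^\re)_\nu=U(\n_F)_\nu$.
\end{proposition}

\begin{proof}
The first statement is proved as in \cite{MT}. The unit $X\to\Hom(P,\F X)$ is an isomorphism on projectives and both sides are right exact, so $\F$ is fully faithful. Monoidality follows from the bimodule identification $P_{\ul}\circ P_{\um}=P_{\ul+\um}e_{\ul\,\um}$.

The functor is an equivalence in weight $\nu$ exactly when every simple $S(\nu)$-module is a quotient of a shift of $P$. The simple quotients of $P$ correspond to the simple $R_F$-modules. By Theorem \ref{isKLR}, there are $\dim U(\n_F^\re)_\nu$ of these over $\nu$. Now compare with Theorem \ref{count}.
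\end{proof}

This completes the proof of Theorem \ref{main}(1).

\begin{lemma}\label{prefix}
If $c(\la)=0$ and $\Res_{\la,\mu}\F X\ne0$, then $\Res_{\ul,\um}X\ne0$ for some lifts $\ul,\um$ of $\la,\mu$.
\end{lemma}

\begin{proof}
By Lemma \ref{mackey}, the layers of $\Res_{\la,\mu}\D(\uj)$ are shifts of modules $\D(\ui')\otimes\D(\ui'')$. They are projective, so the filtration splits. By adjunction, each summand lies in the image of a map $\D(\ui')\circ\D(\ui'')\to\D(\uj)$. Thus $e_{\la\mu}P\subset\sum Pe_{\ul\,\um}R_F$, where the sum is over all lifts. Now tensor with $X$.
\end{proof}

\subsection{Compatibility with standard modules}

Let $E$ be a face with $F^\pm\subset E^\pm$, and let $c'$ be a functional for $E$. Call an $R_F$-module $E$-cuspidal if it is cuspidal for the pullback of $c'$.

\begin{proposition}
The functor $\F$ takes $E$-cuspidal $R_F$-modules into $\C_E$. It takes the indecomposable projective objects among them to indecomposable projective objects of $\C_E$.
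\end{proposition}

\begin{proof}
For every $\epsilon>0$, the sum $c+\epsilon c'$ is a functional for $E$. Taking $\epsilon$ small shows that $\C_E\subset\C_F$, and with Lemma \ref{prefix} it proves the first claim. If $N\in\C_E$ and $\Hom(\D(\ui),N)\ne0$, then $\Res_{\ui}N\ne0$. So $\Hom(P,N)$ is $E$-cuspidal. The restriction of $\F$ to $E$-cuspidal modules is thus fully faithful with an exact right adjoint.
\end{proof}

Standard modules for a convex preorder are ordered products of such projectives. So $\F$ preserves standard modules, for any convex order compatible with $F$ and the preorder it induces on $\Phi_F$.

\subsection{Compatibility with crystal operators}

Let $\B_F$ be the crystal of self-dual simple $R_F$-modules, and let $\underline\B_F$ be the set of self-dual simple objects of $\C_F$. For $N\in\underline\B_F$ and $\a\in\D_F$, let $\epsilon_\a(N)$ be the largest $n$ with $\Res_{\kappa,\a,\dots,\a}N\ne0$, where $\a$ occurs $n$ times. The face crystal operators of \cite{TW} are
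\[
f_\a N=q_\a^{\epsilon_\a(N)}\hd(N\circ L(\a)).
\]
Let $\HH$ be the set of $M\in\underline\B_F$ with $\epsilon_\a(M)=0$ for all $\a\in\D_F$.

\begin{theorem}\label{crystal}
The formula $M*X=\hd(M\circ\F X)$ defines a bijection $\HH\times\B_F\to\underline\B_F$, and
\[
\epsilon_\a(M*X)=\epsilon_\a(X),\qquad f_\a(M*X)=M*f_\a X.
\]
The set $\HH$ is a single point if $\n_F=\n_F^\re$, and is infinite otherwise.
\end{theorem}

\begin{proof}
For a cuspidal module $N$ of weight $\la+\nu$, put
\[
\G_{\un}(N)=\Hom_{R(\nu)}(P_{\un},\Res_{\la,\nu}N).
\]
This is an exact functor to $R(\la)\otimes R_F(\un)$-modules. Let $M\in\HH$ have weight $\la$, and let $X$ be any $R_F(\un)$-module. By adjunction, $\G_{\un}$ kills no nonzero quotient of $M\circ\F X$.

Let $\ui$ be a word in $\D_F$, and consider a nonzero Mackey layer of $\Res_{\kappa,\ui}(M\circ\F X)$. By Lemma \ref{mackey}, each letter of $\ui$ comes entirely from $M$ or entirely from $\F X$. If any came from $M$, the last such letter $\a$ would give $\epsilon_\a(M)>0$. Hence
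\begin{equation}\label{eq:res}
\Res_{\kappa,\ui}(M\circ\F X)\cong M\circ\Res_{\kappa-\la,\ui}\F X,
\end{equation}
with the product taken in the first factor. So $\G_{\un'}(M\circ\F X)=0$ unless $\nu'\le\nu$. If $\nu'=\nu$, it equals $M\otimes\Hom(P_{\un'},\F X)$. This is $M\otimes X$ for $\un'=\un$, and zero otherwise.

Suppose $X$ has simple head. Then $\G_{\un}\hd(M\circ\F X)$ is a quotient of $M\otimes X$, so it is indecomposable. Since $\G_{\un}$ kills no summand of the head, $M\circ\F X$ has simple head.

Now let $X\in\B_F$. Then $\G_{\un}(M*X)=M\otimes X$. By the vanishing above, $M*X$ determines $\un$, and hence $M$ and $X$. For a word $\ui=(\a_1,\dots,\a_n)$ of $X$, we obtain an equality of graded dimensions
\[
\dim_q\Res_{\la,\ui}(M*X)=\dim_qM\cdot\dim_qe_{\ui}X\cdot\prod_r\dim_qL(\a_r).
\]
The right side is nonzero and invariant under $q\mapsto q^{-1}$. So $M*X$ is self-dual, and $\epsilon_\a(M*X)\ge\epsilon_\a(X)$. The reverse inequality follows from \eqref{eq:res} and Lemma \ref{prefix}, because each multiple of $\a$ has only one lift.

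The module $X\circ L_F(\a)$ has simple head, and hence so does
\[
M\circ\F(X\circ L_F(\a))\cong M\circ\F X\circ L(\a).
\]
This module surjects onto both $(M*X)\circ L(\a)$ and $q_\a^{-\epsilon_\a(X)}M\circ\F(f_\a X)$. Their heads therefore agree, which is the formula for $f_\a$.

If $N\in\underline\B_F$ has $\epsilon_\a(N)>0$, then by adjunction $N$ is a quotient of $N'\circ L(\a)$ for a simple cuspidal module $N'$. Surjectivity follows by induction on height. Finally, the bijection and Theorem \ref{count} show that $\HH$ has the same generating function as the symmetric algebra of $\n_F/\n_F^\re$.
\end{proof}

This proves Theorem \ref{main}(2). Taking $M$ to be the unit object also shows that no grading shift is needed in \cite[Proposition 4.13]{MT}, as was expected there.

\subsection{Example}

In type $A_2^{(1)}$ let $Q_{i,i+1}(u,v)=a_iu+b_iv$, and take a face with simple roots $\b=\a_1$ and $\ga=\a_0+\a_2$. Then $\tilde\b(u)=(1,u)$ and $\tilde\ga(b_2v)=(2,b_2v)+(0,-a_2v)$. Formula \eqref{eq:Q} gives
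\[
Q_{\b\ga}(u,b_2v)=(b_0u-a_0a_2v)(a_1u+b_1b_2v),
\]
in agreement with the direct computation in \cite[\S4.6]{MT}.

\section{Imaginary roots and parabolic faces}

In this section $V\subset\R I$ is a subspace and $F=\Phi^+\cap V$. Call $V$ \emph{real generated} if $\n_F=\n_F^\re$. By Proposition \ref{ff} and Theorem \ref{crystal}, part (3) of Theorem \ref{main} follows from the next statement.

\begin{theorem}\label{parabolic}
A subspace spanned by roots is real generated if and only if it is parabolic.
\end{theorem}

One direction is easy.

\begin{lemma}\label{invariance}
The algebra $\n_F^\re$ contains every real root space of $\n_F$. If $V$ is real generated, then so are $wV$ and $V\cap\R J$, for all $w\in W$ and $J\subset I$. In particular, parabolic subspaces are real generated.
\end{lemma}

\begin{proof}
Let $\omega$ be the Chevalley involution. By Lemma \ref{roots}(1), $\omega(\n_F^\re)\oplus\h\oplus\n_F^\re$ is a subalgebra. It is stable under the standard lifts of the $s_\a$ with $\a\in\D_F$. By Lemma \ref{roots}(3), it is therefore the subalgebra generated by $\h$ and all real root spaces with root in $V$. So $V$ is real generated exactly when these spaces generate $\h\oplus\bigoplus_{\ga\in\Phi\cap V}\g_\ga$, and this condition is $W$-invariant. For $V\cap\R J$, note that a bracket of positive root vectors has weight in $\R J$ only if all its factors do.
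\end{proof}

\subsection{Affine type}

\begin{proposition}\label{affine}
Let $\Phi$ be indecomposable of affine type, with minimal imaginary root $\delta$. No proper subspace $V$ containing $\delta$ is real generated.
\end{proposition}

\begin{proof}
The elements of $\D_F$ give nonzero vectors with pairwise nonpositive products in the Euclidean space $V/\R\delta$. So $\D_F$ is finite. Its components are of finite or affine type and span mutually orthogonal subspaces of $V/\R\delta$. An affine component with $\ell+1$ nodes spans a subspace of dimension $\ell$. It has at most one root lying over $6\delta$, of multiplicity at most $\ell$, whereas $m_{6\delta}=|I|-1$ \cite[Corollaries 7.4 and 8.3]{Kac}. Finite components have no such root. Hence
\[
\dim(\n_F^\re)_{6\delta}\le\dim V-1<m_{6\delta}.\qedhere
\]
\end{proof}

\subsection{Indefinite type}

In this subsection $\Phi$ is indecomposable of indefinite type. By \cite[Theorem 4.3]{Kac}, no nonzero $\ga\in\N I$ has $\ga\cdot i\ge0$ for all $i$.

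Let $\Gamma$ be the set of $\nu\in\Z I$ all of whose $W$-conjugates have strictly positive coefficients. An element of minimal height in such an orbit is antidominant. Conversely, $w\nu\geq\nu$ for antidominant $\nu$. So $\Gamma$ consists of the conjugates of the antidominant elements with full support.

Stronger inequalities between multiplicities are proved in \cite{Mar}, but the following suffices here.

\begin{lemma}\label{cone}
Let $\nu\in\Gamma$, and let $\ga$ be a positive imaginary root.
\begin{enumerate}
\item The element $\nu$ is an imaginary root, and $m_{\nu+\ga}\ge m_\ga$.
\item We have $\nu\cdot\ga<0$.
\item For each $\xi\in\Z I$, we have $n\nu+\xi\in\Gamma$ for all large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Clearly $\nu+\ga\in\Gamma$. After conjugating, it suffices to prove that $m_\b\le m_\mu$ whenever $\mu$ is antidominant with full support and $\b\le\mu$ is a positive root. Use induction on the height of $\eta=\mu-\b$, and suppose $\eta\ne0$. If $\b\cdot i<0$ for some $i\in\supp\eta$, then $m_\b\le m_{\b+i}$ by $\mathfrak{sl}_2$ theory, and the induction applies.

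Otherwise $\b\cdot i\ge0$ on $\supp\eta$. Then $\eta$ is antidominant and $\b\cdot\eta\ge0$. Since the type is indefinite, $\supp\eta\ne I$. A node $i\notin\supp\eta$ adjacent to $\supp\eta$ has $\eta\cdot i<0$ and lies in $\supp\b$. So $\b\cdot\eta<0$, a contradiction.

(2) Conjugate $\ga$ to be antidominant. Then $\ga\cdot i<0$ for some $i$, and $\nu$ has full support.

(3) Assume $\nu$ is antidominant. By (2), the set $J=\{i:\nu\cdot i=0\}$ supports no imaginary root, so $W_J$ is finite. Choose $w\in W_J$ with $w\xi\cdot i\le0$ for all $i\in J$. Then $w(n\nu+\xi)=n\nu+w\xi$ is antidominant with full support for large $n$.
\end{proof}

Let
\[
H_F(t)=\prod_{\ga\in F}(1-t^{\hgt\ga})^{-m_\ga}
\]
be the Hilbert series of $U(\n_F)$. The next proof adapts the Wiener--Hopf factorization of walks \cite{Spi} to the partially commutative monoids of Cartier and Foata \cite{CF}.

\begin{proposition}\label{bounded}
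Let $V$ be a proper subspace which meets $\Gamma$. Then $H_F$ has radius of convergence $r$ with $0<r<1$, and $H_F(r)<\infty$.
\end{proposition}

\begin{proof}
\emph{Step 1: a sublattice without real roots.} Choose $\b\in V\cap\Gamma$ and a simple root $i\notin V$. Then $\xi=\hgt(\b)i-\b$ has height zero and is not in $V$. Choose a functional $c$ with $\ker c\cap\Z I=V\cap\Z I$ and $c(\xi)>0$. By Lemma \ref{cone}, for large $n$ the elements $\nu_\pm=2(n\b\pm\xi)$ are roots in $\Gamma$. They have a common height $h$, and $c(\nu_-)=-c(\nu_+)<0$. Put
\[
\Lambda=\{\ga\in2\Z I: h\text{ divides }\hgt\ga\}.
\]

Real roots are primitive, so $\Lambda$ contains none. By Theorem \ref{borcherds}, $U(\n_\Lambda)$ is the algebra of the monoid $\M$ of words in the generators, where two distinct letters commute exactly when their weights are orthogonal. The roots $\nu_\pm$ have minimal positive height in $\Lambda$, so there are letters $a_\pm$ of these weights. By Lemma \ref{cone}(2), they commute with no other letter.

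\emph{Step 2: factorization.} Write $c(w)$ for the value of $c$ on the weight of $w\in\M$. Define three subsets of $\M$:
\begin{itemize}
\item $\M_+$: every nonempty right factor has $c>0$;
\item $\M_0$: $c(w)=0$, and every left factor has $c\le0$;
\item $\M_-$: every nonempty left factor has $c<0$.
\end{itemize}
The occurrences of letters in $w$ are partially ordered, with equal or noncommuting letters keeping their relative positions. Left factors of $w$ are the order ideals. The ideals on which $c$ is maximal are closed under union and intersection. Cutting at the smallest and the largest of them gives $w=w_+w_0w_-$ with factors in $\M_+$, $\M_0$ and $\M_-$. Conversely, in any such product $w_+$ and $w_+w_0$ are the smallest and largest maximizing ideals. So multiplication $\M_+\times\M_0\times\M_-\to\M$ is bijective.

The logarithms of the weight generating functions of the three sets are supported in $c>0$, $c=0$ and $c<0$ respectively. By the PBW theorem, the generating function of $\M$ is $\prod_{\ga\in\Phi^+\cap\Lambda}(1-e^\ga)^{-m_\ga}$. Therefore
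\[
E(t):=\sum_{w\in\M_0}t^{\hgt w}=\prod_{\ga\in F\cap\Lambda}(1-t^{\hgt\ga})^{-m_\ga}.
\]

\emph{Step 3: a quadratic inequality.} Let $w,w'\in\M_0$. A proper left factor of $wa_-w'a_+$ is either a left factor of $w$, or $wa_-$ times a left factor of $w'$. In the second case it has $c<0$. So $wa_-w'a_+\in\M_0$, and $w$ is its largest proper left factor with $c=0$. Thus $(w,w')\mapsto wa_-w'a_+$ is injective, and coefficientwise
\[
E(t)\ge1+t^{2h}E(t)^2 .
\]
Let $r$ be the radius of convergence of $E$. It is positive because $U(\n)$ is finitely generated. For $0<t<r$ the inequality forces $4t^{2h}\le1$ and $E(t)\le t^{-2h}$. Hence $r<1$ and $E(r)<\infty$.

\emph{Step 4: return to $F$.} The group $V\cap\Lambda$ has finite index in $V\cap\Z I$. By Lemma \ref{cone}(3), we can choose coset representatives $\eta_1,\dots,\eta_s$ in $\Gamma$. For each imaginary $\ga\in F$, some $\ga+\eta_j$ lies in $F\cap\Lambda$, and $m_\ga\le m_{\ga+\eta_j}$. Since $E(r)<\infty$, the sum of $m_\ga r^{\hgt\ga}$ over the imaginary roots in $F$ converges. So does the sum over the real roots, because $r<1$ and they have multiplicity one. Thus $H_F(r)<\infty$. As $H_F\ge E$ coefficientwise, its radius of convergence is exactly $r$.
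\end{proof}

\begin{corollary}\label{indefinite}
No proper subspace $V$ which meets $\Gamma$ is real generated.
\end{corollary}

\begin{proof}
Suppose $\n_F=\n_F^\re$. The Weyl--Kac denominator formula for $\Phi_F$ (applied to finite subsets of $\D_F$ if necessary) gives
\[
H_F(t)^{-1}=\sum_w(-1)^{\ell(w)}\prod_{\ga\in\mathrm{Inv}(w)}t^{\hgt\ga}.
\]
Here $w$ runs over the Weyl group of $\Phi_F$, $\mathrm{Inv}(w)$ is its inversion set, and heights are taken in $\N I$. Real roots of $\Phi_F$ map to real roots in $F$, and they do so injectively because the latter have multiplicity one. An element $w$ is determined by its inversion set. So the series is dominated by $\prod(1+t^{\hgt\ga})$, taken over the real roots in $F$, and it converges for $|t|<1$.

Thus $H_F$ extends to a meromorphic function on the unit disc. By Proposition \ref{bounded} it is bounded on $|t|<r$, so it has no pole on the circle $|t|=r$. Its radius of convergence then exceeds $r$, a contradiction.
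\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{parabolic}]
By Lemma \ref{invariance}, it remains to show that a real generated subspace $V=\R F$ is parabolic, and we may replace $V$ by a conjugate.

Choose imaginary roots $\b_1,\dots,\b_s\in F$ whose span contains all imaginary roots in $F$; possibly $s=0$. Let $\b$ be their sum. Since $W$ permutes the positive imaginary roots, we may assume that $\b$ is antidominant. Put $J=\supp\b$. Every imaginary root in $F$ lies in $\R J$.

Let $J_0$ be a connected component of $J$. The part of $\b$ supported on $J_0$ is a sum of some of the $\b_a$. So it lies in $V$, and it is antidominant with support $J_0$. The diagram $J_0$ is affine or indefinite, and $V\cap\R J_0$ is real generated. Proposition \ref{affine} or Corollary \ref{indefinite} now gives $\R J_0\subset V$. Hence $J\subset\D_F$.

Let $J^\perp$ be the set of nodes neither in $J$ nor adjacent to it. Put $\D'=\D_F\setminus J$, and let $\a\in\D'$. Then $\a\notin\R J$, by indecomposability. Each $s_\a\b_a$ is an imaginary root in $F$, so it lies in $\R J$. This forces $\a\cdot\b_a=0$, and so $\a\cdot\b=0$. Now $\b$ is antidominant and pairs negatively with every node outside $J\cup J^\perp$. So $\supp\a\subset J\cup J^\perp$, and by connectedness $\supp\a\subset J^\perp$.

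An imaginary root of $\Phi_F$ supported on $\D'$ would give an imaginary root in $F\cap\R J^\perp$, and there is none. So every finite subset of $\D'$ has positive definite Gram matrix. Hence $\D'$ is finite, and its reflections generate a finite subgroup of $W_{J^\perp}$.

We use two standard facts. A finite subgroup of a Coxeter group is conjugate into a finite standard parabolic subgroup \cite[V, \S4, Exercise 2]{Bou}. In a finite root system, every subspace spanned by roots is parabolic \cite[VI, \S1.7]{Bou}. Together they give $w\in W_{J^\perp}$ and $J'\subset J^\perp$ with $w\R\D'=\R J'$. Since $V=\R\D_F$ and $w$ fixes $\R J$, we obtain $wV=\R(J\cup J')$.
\end{proof}

This completes the proof of Theorem \ref{main}. One may also ask for an equivalence only in the weights that $\F$ can reach.

\begin{corollary}\label{reach}
For a face $F$, the functor $\F$ is an equivalence in every weight that is a sum of elements of $\D_F$ if and only if $\R\D_F$ is parabolic. In that case $\F$ is exact and preserves simple modules. This holds whenever $\Phi_F$ is of finite type.
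\end{corollary}

\begin{proof}
Put $V'=\R\D_F$ and $F'=F\cap V'$. The sets $F$ and $F'$ have the same real roots, so $\n_{F'}^\re=\n_F^\re$.

Suppose $wV'=\R J$. The sum of the coefficients of $w\ga$ outside $J$ is zero for $\ga\in F'$. It is positive for $\ga\in F\setminus F'$, since these roots are imaginary. So for $\nu\in V'$ we have $U(\n_F)_\nu=U(\n_{F'})_\nu=U(\n_F^\re)_\nu$, and Proposition \ref{ff} applies.

Suppose $V'$ is not parabolic. Theorem \ref{parabolic} gives a root vector in $\n_{F'}$ outside $\n_F^\re$. Its weight is a rational combination of $\D_F$. So some positive power of it, times a suitable monomial in the generators of $\n_F^\re$, has weight a sum of elements of $\D_F$. By the PBW theorem this product is not in $U(\n_F^\re)$, and Proposition \ref{ff} applies again.

The last claim follows from the two facts at the end of the previous proof.
\end{proof}

\begin{remark}
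We do not know whether exactness of $\F$ alone forces $\R\D_F$ to be parabolic. For faces that are not parabolic, Theorem \ref{crystal} describes the crystal of $\C_F$, but we give no presentation of the category itself.
\end{remark}

\subsection{Example}

Take rank three, with all off-diagonal Cartan entries equal to $-2$. Let $F$ be the face defined by $c(\a_1)=0$, $c(\a_2)=1$ and $c(\a_3)=-2$. Its simple roots are $\a=\a_1$ and $\b=2\a_2+\a_3$, with $\a\cdot\b=-6$. If $Q_{23}(t,v)=(t-av)(t-bv)$, then \eqref{eq:Q} gives
\[
Q_{\a\b}(u,v)=Q_{12}(u,av)\,Q_{12}(u,bv)\,Q_{13}(u,v).
\]
The form is nondegenerate on $\R F$ and degenerate on every parabolic plane, so $\F$ is not an equivalence. This is already visible in weight $\a+\b$. That root has multiplicity $3$ in $\g$, so $\C_F$ has four simple objects of this weight, while $R_F$ has two.

\end{document}
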